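\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator*{\Res}{Res}
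\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Ternary Divisor Problem for $ax^2+by^3$]
{The Ternary Divisor Problem for $ax^2+by^3$ and Subconvexity for Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula with a power saving for the ternary divisor function summed over the values of $ax^2+by^3$, assuming that the $L$-functions of elliptic curves over $\Q$ satisfy a subconvex bound with conductor exponent less than $1/12$. Under the Lindel\"of hypothesis the error term for smooth weights is $O(X^{3/4+\e})$, against a main term of order $X^{5/6}\log^2X$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
In \cite{FI}, J. Friedlander and H. Iwaniec obtained an asymptotic formula for the ternary divisor function $\tau_3$ along the values of $x^2+y^6$, a polynomial which factors over the Gaussian integers. The polynomial $ax^2+by^3$, which includes the discriminant $27x^2+4y^3$ of an elliptic curve, has no such factorisation. Its values of size about $X$ have been studied by J. Merikoski \cite{M} and by L. Grimmelt and J. Merikoski \cite{GM}, in connection with the problem of representing primes.

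To sum $\tau_3$ over these values one must count the solutions of $ax^2+by^3=r_1r_2r_3$. The spectral estimate of \cite{GM} applies when some $r_i$ is at most $X^{1/4-\e}$. Under a conjecture of square-root cancellation for Hecke eigenvalues along binary cubic forms, the bilinear estimate of \cite{M} reaches $X^{1/3-\e}$. The case of three factors of size $X^{1/3+o(1)}$ is missing even under that conjecture, as is pointed out in \cite[\S1.2.3]{M}. In this paper, we will treat all ranges at once, with a power saving, assuming a subconvex bound for the $L$-functions of elliptic curves over $\Q$.

\subsection{Notation and preliminaries}
We write $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$, and $c_q(n)$ for the Ramanujan sum. A star on a sum restricts it to reduced residues, and $\bar u$ is the inverse of $u$ to the modulus at hand. For $n\ne0$, let $\rad(n)$ be the product of the primes dividing $n$, and let $\sq(n)$ be the product of the prime powers $p^j\,\|\,n$ with $j\geq2$. For odd $n>0$ we put $\epsilon_n=1$ or $i$ according as $n\equiv1$ or $3\pmod 4$. We set $\tau_3(-n)=\tau_3(n)$ and $\tau_3(0)=0$.

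Fix nonzero integers $a,b$. For $X\geq2$ put
\begin{align*}
F(x,y)=ax^2+by^3, && Q=X^{1/2}, && Y=X^{1/3}.
\end{align*}
For a bounded measurable function $W$ of compact support on $\R^2$, we define
\begin{align*}
S_W(X)=\sum_{x,y\in\Z}\tau_3(F(x,y))\,W\Big(\frac xQ,\frac yY\Big).
\end{align*}
To describe the main term, let $|w-1|\leq1/10$ and define, for nonzero $n\in\Z_p$,
\begin{align}
\label{eqn: singular series}
\phi_{p,w}(n)=\frac{(1-p^{-w})^3}{1-p^{-1}}\,\tau_3(|n|_p^{-1})\,|n|_p^{w-1}, &&
\mathfrak S(w)=\prod_p\int_{\Z_p^2}\phi_{p,w}(F(x,y))\,dx\,dy.
\end{align}
We will see in Section \ref{sec: evaluation} that the product converges absolutely and uniformly. Its factors are positive at $w=1$, so $\mathfrak S(1)>0$. We then set
\begin{align*}
P_W(t)=\Res_{w=1}\Big(\zeta(w)^3\,\mathfrak S(w)\,e^{(w-1)t}\iint_{\R^2}W(x,y)\,|F(x,y)|^{w-1}\,dx\,dy\Big).
\end{align*}
This is a polynomial of degree at most two, in which the coefficient of $t^2$ is $\frac12\mathfrak S(1)\iint W$. The circle method leads one to expect the following.

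\begin{conj}
\label{conj: main}
Let $W$ be the indicator function of a compact rectangle $\calB\subset\R^2$ with sides parallel to the axes. Then there is $\delta>0$ such that
\begin{align*}
S_W(X)=X^{5/6}P_W(\log X)+O(X^{5/6-\delta}).
\end{align*}
\end{conj}

For an elliptic curve $E/\Q$ of conductor $C_E$, let $L(s,E)$ be its $L$-function, normalised to have critical line $\Re s=1/2$. It is entire by modularity \cite{BCDT}. We call $\kappa\in[0,1/4]$ \emph{admissible} if there is an integer $A\geq0$ such that
\begin{align}
\label{eqn: hypothesis}
L(\tfrac12+it,E)\ll_\e C_E^{\kappa+\e}(1+|t|)^A
\end{align}
for all $E/\Q$, all $t\in\R$ and all $\e>0$. The convexity bound says that $1/4$ is admissible. The Lindel\"of hypothesis, which follows from the Riemann hypothesis for the functions $L(s,E)$, implies that $0$ is admissible.

\subsection{Main result and organisation of paper}
Our main theorem bounds the error term by means of any admissible exponent.

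\begin{thm}
\label{thm: main}
(Theorem \ref{thm: evaluation} and Corollary \ref{cor: sharp})
Let $\kappa$ be admissible.
\begin{enumerate}
\item[(a)] If $W$ is smooth and compactly supported in $\{(x,y):xF(x,y)\neq0\}$, then
\begin{align*}
S_W(X)=X^{5/6}P_W(\log X)+O(X^{3/4+\kappa+\e}).
\end{align*}
\item[(b)] If $\kappa<1/12$, then Conjecture \ref{conj: main} holds for all nonzero $a$ and $b$.
\end{enumerate}
In particular, Conjecture \ref{conj: main} follows from the Lindel\"of hypothesis for elliptic curves over $\Q$.
\end{thm}

\begin{remark}
The asymptotic formula is conditional. Some exponents below $1/4$ are admissible \cite{DFI}, but we know of no proof that an exponent below $1/12$ is. We therefore do not prove Conjecture \ref{conj: main} unconditionally. The bound \eqref{eqn: hypothesis} is the only unproved input, and it is used only in \eqref{eqn: pointwise}.
\end{remark}

\begin{remark}
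The idea of recognising a sum over moduli as a partial sum of $1/L$, for a Hasse--Weil function $L$, is due to Hooley \cite{Ho} and Heath-Brown \cite{HB98}. They assumed analytic continuation and the Riemann hypothesis for hyperplane sections of diagonal cubics, and Wang \cite{W} later worked with a large sieve hypothesis instead. Square values of nonsingular cubic forms in six or more variables were counted by Grimmelt and Sawin \cite{GS}. Here the cubic form $r_1r_2r_3-by^3$ is singular and has four variables. The resulting $L$-functions are those of elliptic curves, and we assume nothing about their zeros.
\end{remark}

In Section \ref{sec: dualisation} we detect the square $x^2$ by an exact identity and transform $S_W(X)$ into two dual sums. In Section \ref{sec: evaluation} we express the exponential sums that appear through a two-parameter family of elliptic curves, and we estimate the dual sums with a large sieve type inequality for this family.

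\section{Dualisation of the divisor sum}
\label{sec: dualisation}
From now on, let $0<\eta\leq1/2$ and let $W$ be \emph{$\eta$-regular}. By this we mean that $W$ is smooth, that its derivatives of order $j$ are $O_j(\eta^{-j})$ for $j\geq0$, and that it is supported in the region
\begin{align*}
\eta\leq x\leq\eta^{-1}, && |y|\leq\eta^{-1}, && F(x,y)\geq\eta.
\end{align*}
Implied constants may depend on $a,b,\e$, on the constants in this definition and in \eqref{eqn: hypothesis}, and on orders of differentiation or decay. In estimates involving $W$ they may also contain a factor $\eta^{-B}$, with $B$ depending on the same data. The small number $\e>0$ may change from line to line, and $J$ denotes an arbitrarily large integer.

For $(u,q)=1$, $k\in\Z$ and $\bh=(h_1,h_2,h_3)\in\Z^3$, we define
\begin{gather*}
\calG_q(u)=\sum_{x\bmod q}e_q(uax^2),\qquad
\calA_q(u;k)=\sum_{y\bmod q}e_q(uby^3+ky),\qquad
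\calK_q(u;\bh)=\sum_{\br\bmod q}e_q(\bh\cdot\br-ur_1r_2r_3),\\
U_q(k)=\sideset{}{^*}\sum_{u\bmod q}\calG_q(u)\calA_q(u;k),\qquad
T_q(\bh,k)=\frac1{q^3}\sideset{}{^*}\sum_{u\bmod q}\calG_q(u)\calA_q(u;k)\calK_q(u;\bh).
\end{gather*}
We always write $N=h_1h_2h_3$, and a sum over $\bh$ runs over $h_1,h_2\geq1$ and $h_3\neq0$. Next, we set
\begin{align}
\label{eqn: M-q}
M_q(w)&=\prod_{p^j\|q}\frac{(1-p^{-w})^3}{\varphi(p^j)}\sum_{v\geq0}\frac{\tau_3(p^v)c_{p^j}(p^v)}{p^{vw}},\\
\gamma_\pm(w)&=(2\pi)^{3w-3}\,\Gamma(1-w)^3\sum_{\substack{\sigma_1,\sigma_2,\sigma_3\in\{1,-1\}\\ \sigma_1\sigma_2\sigma_3=\pm1}}e^{\pi i(\sigma_1+\sigma_2+\sigma_3)(w-1)/2},\notag\\
\label{eqn: H}
H(t)&=\frac1{2\pi i}\int_{(2)}\Big(\frac4\pi\Big)^{s/2}\Gamma\Big(\frac s2\Big)\zeta(2s)\,G(s)\,t^{-s}\,ds,\qquad G(s)=(2s-1)e^{s(s-1)}.
\end{align}
For $\rho>0$, let $g_\rho$ be the smooth function on $(0,\infty)\times\R$ given by
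\begin{align*}
g_\rho(F(x,y),y)=\frac{W(x,y)}{2|a|x}\,H\Big(\frac\rho x\Big)\qquad(x>0),
\end{align*}
and equal to zero at points not of this form. Its transforms are
\begin{align*}
\widetilde g_\rho(w,\xi)=\iint g_\rho(t,y)\,t^{w-1}e(-\xi y)\,dt\,dy, &&
g_\rho^*(z,\xi)=\frac1{2\pi i}\int_{(-1)}\widetilde g_\rho(w,\xi)\,\gamma_{\sgn z}(w)\,|z|^{w-1}\,dw.
\end{align*}
The aim of this section is the following proposition.

\begin{prop}
\label{prop: dual}
Put $\rho(q)=q/((a,q)Q)$. Then $S_W(X)=X^{5/6}(\Sigma_0+\Sigma_1)$, where
\begin{align*}
\Sigma_0&=\Res_{w=1}\Big(\zeta(w)^3X^{w-1}\sum_{q\geq1}\frac{M_q(w)}{q^2}\sum_{k\in\Z}U_q(k)\,\widetilde g_{\rho(q)}\Big(w,\frac{kY}q\Big)\Big),\\
\Sigma_1&=\sum_{q\geq1}\frac1{q^2}\sum_{\bh}\sum_{k\in\Z}T_q(\bh,k)\,g^*_{\rho(q)}\Big(\frac{NX}{q^3},\frac{kY}q\Big).
\end{align*}
Moreover, for $|w-1|\leq1/10$ and $i,j,l\geq0$, we have
\begin{gather}
\label{eqn: polar bounds}
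M_q(w)\ll q^{-1+|w-1|+\e},\qquad \widetilde g_\rho(w,\xi)\ll(1+|\xi|+\rho)^{-J},\\
\label{eqn: weight bound}
(z\partial_z)^i(\xi\partial_\xi)^j(\rho\partial_\rho)^l\,g_\rho^*(z,\xi)\ll|z|^{-\e}(1+|z|+|\xi|+\rho)^{-J}.
\end{gather}
\end{prop}

No frequency dual to $x$ occurs in these sums. This is what will make $T_q$ essentially multiplicative in $q$, and it comes from the next lemma. For $\beta\in\Q/\Z$, let $o(\beta)$ be its order and let $\vartheta(\beta)$ be the mean value of the periodic function $x\mapsto e(\beta x^2)$ on $\Z$.

\begin{lem}
\label{lem: squares}
We have $H(t)=1+O(t)$ and $t^jH^{(j)}(t)\ll(1+t)^{-J}$ for $t>0$ and $j\geq0$. For every integer $m\geq1$,
\begin{align}
\label{eqn: squares}
\sum_{\beta\in\Q/\Z}\vartheta(\beta)\,e(-\beta m)\,H\Big(\frac{o(\beta)}{\sqrt m}\Big)=
\begin{dcases*}
2\sqrt m & if $m$ is a square,\\
0 & otherwise.
\end{dcases*}
\end{align}
\end{lem}

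\begin{proof}
We have $G(1-s)=-G(s)$ and $G(1)=1$. In particular $G(1/2)=0$. Hence the only pole of the integrand of \eqref{eqn: H} in $\Re s\geq-1$ is at $s=0$, with residue $2\zeta(0)G(0)=1$. The bounds for $H$ follow by moving the contour.

Let $A_q(m)=\sum_{o(\beta)=q}\vartheta(\beta)e(-\beta m)$. By orthogonality, $\sum_{d\mid q}A_d(m)$ is the number of $x\bmod q$ with $x^2\equiv m\pmod q$. This is also the number of $x\bmod 2q$ with $x^2\equiv4m\pmod{4q}$. Therefore
\begin{align*}
\zeta(2s)\sum_{q\geq1}\frac{A_q(m)}{q^s}
=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\geq1}\frac{\#\{x\bmod 2q:x^2\equiv4m\bmod 4q\}}{q^s}
\end{align*}
is Zagier's function $L(s,4m)$. We recall its properties from \cite[Proposition 3]{Z} (see also \cite[\S2]{SY}). If $4m=Df^2$, with $D$ equal to $1$ or to a fundamental discriminant, then
\begin{align*}
L(s,4m)=L(s,\chi_D)\sum_{d\mid f}\mu(d)\chi_D(d)d^{-s}\sigma_{1-2s}(f/d),
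\end{align*}
and $\Lambda(s)=(4m/\pi)^{s/2}\Gamma(s/2)L(s,4m)$ satisfies $\Lambda(s)=\Lambda(1-s)$.

If $m$ is not a square, $\Lambda$ is entire. If $m$ is a square, then $D=1$ and the sum over $d$ equals $1$ at $s=1$. In that case the poles of $\Lambda$ are at $s=1$ and $s=0$, with residues $2\sqrt m$ and $-2\sqrt m$. The left side of \eqref{eqn: squares} is $I=\frac1{2\pi i}\int_{(2)}\Lambda(s)G(s)\,ds$. By the functional equation, the same integral over $\Re s=-1$ equals $-I$. Thus $2I$ is the sum of the residues of $\Lambda G$, which is $4\sqrt m$ or $0$.
\end{proof}

\begin{cor}
\label{cor: squares}
Let $M$ be an integer with $m=M/a>0$. Then
\begin{align*}
\frac1{2|a|\sqrt m}\sum_{q\geq1}\frac1q\,H\Big(\frac q{(a,q)\sqrt m}\Big)\sideset{}{^*}\sum_{u\bmod q}\calG_q(u)\,e_q(-uM)
\end{align*}
equals $1$ if $m$ is the square of an integer, and equals $0$ otherwise.
\end{cor}

\begin{proof}
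With $\alpha=u/q$, the double sum is $\sum_{\alpha\in\Q/\Z}\vartheta(a\alpha)e(-\alpha M)H(o(a\alpha)/\sqrt m)$. We group the terms according to $\beta=a\alpha$. The sum of $e(-\alpha M)$ over the $|a|$ preimages of $\beta$ is $|a|e(-\beta m)$ if $a\mid M$, and is zero otherwise. Now apply \eqref{eqn: squares}.
\end{proof}

We also need the Voronoi formula for $\tau_3$, which is due to Ivi\'c \cite{Iv}. We include the short proof in order to fix the normalisation.

\begin{lem}
\label{lem: Voronoi}
Let $(u,q)=1$, and let $f\in C_c^\infty(0,\infty)$ have Mellin transform $\widetilde f$. Then
\begin{align*}
\sum_{n\geq1}\tau_3(n)e_q(-un)f\Big(\frac nX\Big)
={}&\Res_{w=1}\big(\zeta(w)^3M_q(w)X^w\widetilde f(w)\big)\\
&+\frac X{q^3}\sum_{\bh}\frac{\calK_q(u;\bh)}{2\pi i}\int_{(-1)}\widetilde f(w)\,\gamma_{\sgn N}(w)\Big(\frac{|N|X}{q^3}\Big)^{w-1}dw.
\end{align*}
\end{lem}

\begin{proof}
In terms of the Hurwitz zeta function,
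\begin{align}
\label{eqn: Estermann}
\sum_{n\geq1}\frac{\tau_3(n)e_q(-un)}{n^w}=q^{-3w}\sum_{1\leq r_1,r_2,r_3\leq q}e_q(-ur_1r_2r_3)\prod_{i=1}^3\zeta\Big(w,\frac{r_i}q\Big).
\end{align}
Write each Hurwitz function as $(w-1)^{-1}$ plus an entire function, and expand the product. In every term with a pole, the factor belonging to some $r_i$ is $(w-1)^{-1}$, and the substitution $r_i\mapsto\bar ur_i$ removes $u$. So the polar part of \eqref{eqn: Estermann} does not depend on $u$. Averaging over $u$, we find that it is the polar part of
\begin{align*}
\frac1{\varphi(q)}\sum_{n\geq1}\frac{\tau_3(n)c_q(n)}{n^w}=\zeta(w)^3M_q(w).
\end{align*}
For $\Re w<0$, Hurwitz's formula reads $\zeta(w,r/q)=\Gamma(1-w)\sum_{h\neq0}e_q(hr)(2\pi ih)^{w-1}$. The sum $\calK_q(u;\bh)$ is unchanged when two of the $h_i$ change sign. Hence \eqref{eqn: Estermann} equals $q^{-3w}\sum_{\bh}\calK_q(u;\bh)\gamma_{\sgn N}(w)|N|^{w-1}$ in this half-plane. The lemma follows from Mellin inversion on moving the contour to $\Re w=-1$.
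\end{proof}

We can now prove Proposition \ref{prop: dual}. Since $W$ is supported in $x>0$, the pair $(x,y)$ is determined by $n=F(x,y)$ and $y$. Corollary \ref{cor: squares} with $M=n-by^3$ therefore gives
\begin{align*}
S_W(X)=\frac1Q\sum_{q\geq1}\frac1q\sideset{}{^*}\sum_{u\bmod q}\calG_q(u)\sum_{n\geq1}\sum_{y\in\Z}\tau_3(n)\,e_q(uby^3-un)\,g_{\rho(q)}\Big(\frac nX,\frac yY\Big).
\end{align*}
We apply Poisson summation in the form
\begin{align*}
\sum_{y\in\Z}e_q(uby^3)f\Big(\frac yY\Big)=\frac Yq\sum_{k\in\Z}\calA_q(u;k)\int_\R f(y)\,e\Big(-\frac{kYy}q\Big)\,dy,
\end{align*}
and then Lemma \ref{lem: Voronoi} to the sum over $n$. As $XY/Q=X^{5/6}$, this gives the stated identity. The rearrangements are justified by \eqref{eqn: polar bounds} and \eqref{eqn: weight bound}, which we verify next.

In \eqref{eqn: M-q} we have $c_{p^j}(p^v)=0$ for $v<j-1$, and always $|c_{p^j}(p^v)|\leq p^{\min(v,j)}$. So the factor at $p$ is $O(j^2p^{-j+j|w-1|})$, which proves the bound for $M_q$. The function $g_\rho(t,y)$ is supported in $\eta\leq t\ll\eta^{-3}$, $|y|\leq\eta^{-1}$. By Lemma \ref{lem: squares}, each derivative of $(\rho\partial_\rho)^lg_\rho$ in $t$ and $y$ is $O((1+\rho)^{-J})$. Integration by parts then gives
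\begin{align*}
(\xi\partial_\xi)^j(\rho\partial_\rho)^l\,\widetilde g_\rho(w,\xi)\ll(1+|w|+|\xi|+\rho)^{-J}
\end{align*}
in any fixed vertical strip. The functions $\gamma_\pm$ are holomorphic in $\Re w<1$, and have polynomial growth on vertical lines by Stirling's formula. We obtain \eqref{eqn: weight bound} by moving the contour in $g_\rho^*$ to $\Re w=1-\e$ if $|z|\leq1$, and to $\Re w=-J$ otherwise. This proves Proposition \ref{prop: dual}.

\section{Evaluation of the dual sums}
\label{sec: evaluation}
We keep the notation of Section \ref{sec: dualisation}, and will prove the following theorem.

\begin{thm}
\label{thm: evaluation}
Let $\kappa$ be admissible and $\e>0$. There is $B$ such that for every $\eta$-regular $W$,
\begin{align*}
\Sigma_0=P_W(\log X)+O(\eta^{-B}X^{-1/12+\e}), && \Sigma_1=O(\eta^{-B}X^{-1/12+\kappa+\e}),
\end{align*}
with implied constants independent of $\eta$. The first estimate does not use \eqref{eqn: hypothesis}.
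\end{thm}

For integers $k$ and $N$, put
\begin{align*}
\Delta=\Delta(k,N)=6abN(k^3+27bN), && E_{k,N}:\ v^2=ab\big(t(t+k)^2-4bN\big).
\end{align*}
The cubic $t(t+k)^2-4bN$ has discriminant $-16bN(k^3+27bN)$. So for $\Delta\neq0$, the curve $E_{k,N}$ is elliptic, has good reduction at $p\nmid\Delta$, and has conductor $O(|\Delta|)$. For all $k$ and $N$, let $\lambda_{k,N}$ be the \emph{completely} multiplicative function with $\lambda_{k,N}(p)=0$ for $p\mid\Delta$, and
\begin{align}
\label{eqn: lambda}
\lambda_{k,N}(p)=-\frac1{\sqrt p}\sum_{t\bmod p}\Big(\frac{ab(t(t+k)^2-4bN)}p\Big)\qquad(p\nmid\Delta).
\end{align}
The number \eqref{eqn: lambda} is the normalised trace of Frobenius of $E_{k,N}$, so $|\lambda_{k,N}(p)|\leq2$ by Hasse's bound. Note that $\lambda_{k,N}(p)$ depends on $N$ only modulo $p$. We first relate $T_q$ to $\lambda_{k,N}$, and then estimate sums of $\lambda_{k,N}$ on average over $N$.

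\subsection{Local computation}
For $(q_1,q_2)=1$, the Chinese remainder theorem gives
\begin{align}
\label{eqn: CRT}
T_{q_1q_2}(\bh,k)=T_{q_1}(\bar q_2\bh,\bar q_2k)\,T_{q_2}(\bar q_1\bh,\bar q_1k), &&
U_{q_1q_2}(k)=U_{q_1}(\bar q_2k)\,U_{q_2}(\bar q_1k).
\end{align}
It is therefore enough to study prime power moduli.

\begin{lem}
\label{lem: good primes}
\begin{enumerate}
\item[(a)] If $p\nmid6ab$, then $U_p(k)=\epsilon_pp^{3/2}\big(\frac{-abk}p\big)$.
\item[(b)] If $p\nmid\Delta(k,N)$, then $T_p(\bh,k)=-\epsilon_p\lambda_{k,N}(p)$, and $T_{p^j}(\bh,k)=0$ for $j\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be the Legendre symbol modulo $p$, whose Gauss sum is $\epsilon_p\sqrt p$. For any integer $M$ we have $\sum_{x\bmod p}c_p(ax^2-M)=p\chi(aM)$. Hence $U_p(k)=p\sum_y\chi(-aby^3)e_p(ky)$, which gives (a). In the same way,
\begin{align*}
p^2T_p(\bh,k)=\chi(a)\sum_{\br,y\bmod p}\chi(r_1r_2r_3-by^3)\,e_p(\bh\cdot\br+ky).
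\end{align*}
We replace $r_i$ by $\bar h_ir_i$ and sum over $r_3$. This sum vanishes if $r_1r_2=0$, and is otherwise a Gauss sum. Computing in $\mathbb F_p$, we get
\begin{align*}
p^{3/2}T_p(\bh,k)=\epsilon_p\,\chi(aN)\sum_{r_1r_2\neq0}\sum_y\chi(r_1r_2)\,e_p(\Phi), &&
\Phi=r_1+r_2+ky+\frac{bNy^3}{r_1r_2}.
\end{align*}
The function $\Phi$ is homogeneous of degree one, and $\chi(r_1r_2)$ is invariant under scaling. The sum of $e_p(\Phi)$ over the nonzero multiples of $(r_1,r_2,y)$ is $p-1$ if $\Phi=0$, and $-1$ otherwise. Also, $\chi(r_1r_2)$ sums to zero over all projective points $[r_1:r_2:y]$ with $r_1r_2\neq0$. Thus
\begin{align}
\label{eqn: projective sum}
\sqrt p\,T_p(\bh,k)=\epsilon_p\,\chi(aN)\sum_{\substack{[r_1:r_2:y]\\ r_1r_2\neq0,\ \Phi=0}}\chi(r_1r_2).
\end{align}
The only point with $y=0$ is $[1:-1:0]$, and it contributes $\chi(-1)$. For $y=1$, put $t=bN/(r_1r_2)$, so that $r_1+r_2=-(t+k)$. A given $t\neq0$ arises from $1+\chi((t+k)^2-4bN/t)$ pairs $(r_1,r_2)$. The sum in \eqref{eqn: projective sum} is therefore
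\begin{align*}
\chi(-1)+\sum_{t\neq0}\chi\Big(\frac{bN}t\Big)\Big(1+\chi\Big((t+k)^2-\frac{4bN}t\Big)\Big)=\chi(bN)\sum_{t\bmod p}\chi\big(t(t+k)^2-4bN\big),
\end{align*}
where the term $t=0$ on the right accounts for $\chi(-1)$. This proves the formula for $T_p$.

For $j\geq2$, the number $p^{3j}T_{p^j}(\bh,k)$ is the exponential sum in $u,x,y,\br$ with phase
\begin{align*}
u(ax^2+by^3-r_1r_2r_3)+\bh\cdot\br+ky.
\end{align*}
Shifting the six variables by multiples of $p^{j-1}$, we see that it vanishes unless the phase has a critical point modulo $p$ with $u\neq0$. At such a point
\begin{align*}
x=0, && by^3=r_1r_2r_3, && k=-3uby^2, && \bh=u(r_2r_3,r_1r_3,r_1r_2).
\end{align*}
Then $k^3=-27bu^3(r_1r_2r_3)^2=-27bN$ in $\mathbb F_p$, contrary to $p\nmid\Delta$.
\end{proof}

At the remaining primes upper bounds will suffice. Put $\alpha(q,k)=(q,k)$ for $k\neq0$, and $\alpha(q,0)=q^{1/6}$.

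\begin{lem}
\label{lem: bounds}
For all $q\geq1$, $k\in\Z$ and $\bh\in\Z^3$ with $N\neq0$, we have
\begin{align*}
U_q(k)\ll q^{3/2+\e}\,\alpha(q,k)\,\sq(q)^{1/2}, &&
T_q(\bh,k)\ll q^{1/2+\e}\,\alpha(q,k)\,\big(\sq(q),\sq(N)\big)^{1/2}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eqn: CRT} we may take $q=p^j$. We have $\calG_q(u)\ll q^{1/2}$, and
\begin{align}
\label{eqn: Hua}
\calA_q(u;k)\ll q^{1/2+\e}\alpha(q,k).
\end{align}
For $(b,q)=1$, this is Hua's bound \cite[Lemma 4.1]{V} if $k\neq0$, and \cite[Theorem 4.2]{V} if $k=0$. In general the sum vanishes unless $(b,q)\mid k$, and we may then divide $q$, $b$ and $k$ by $(b,q)$.

We claim that
\begin{align}
\label{eqn: K bound}
|\calK_q(u;\bh)|\leq(j+1)^2\,q^{3/2}\,(q,\sq(N))^{1/2}.
\end{align}
By symmetry, assume that $v=v_p(h_3)$ is the least of the $v_p(h_i)$. Summing over $r_3$ gives
\begin{align}
\label{eqn: K sum}
\calK_q(u;\bh)=q\sum_{\substack{r_1,r_2\bmod q\\ ur_1r_2\equiv h_3\bmod q}}e_q(h_1r_1+h_2r_2).
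\end{align}
If $v\geq j$, there are at most $(j+1)q$ terms and $q\mid\sq(N)$, so \eqref{eqn: K bound} holds. If $v<j$, write $\bh=p^v\bh'$ and split the sum according to $i=v_p(r_1)$. In terms of the classical Kloosterman sum, we obtain
\begin{align*}
\calK_q(u;\bh)=q\,p^v\sum_{i=0}^v\Kl\big(p^ih_1',\ p^{v-i}\bar uh_2'h_3';\ p^{j-v}\big).
\end{align*}
We apply Weil's bound $|\Kl(m,n;c)|\leq\tau(c)c^{1/2}(m,n,c)^{1/2}$ \cite[Corollary 11.12]{IK}. The $i$-th term contributes at most $(j+1)q^{3/2}p^{d/2}$, where $p^d=p^v(p^ih_1',p^{v-i}h_2',p^{j-v})$. Here $d\leq j$ and $2d\leq3v+v_p(h_1'h_2')=v_p(N)$. So $p^d\mid(q,\sq(N))$, and \eqref{eqn: K bound} follows.

For $j\geq2$, the lemma follows from \eqref{eqn: Hua} and \eqref{eqn: K bound} on summing trivially over $u$. For $j=1$ we may assume that $p\nmid6ab$, and then $|U_p(k)|\leq p^{3/2}$ by Lemma \ref{lem: good primes}. If $p\nmid N$, the trivial summation over $u$ again gives the bound for $T_p$. If $p\mid h_i$ for some $i$, the substitution $r_i\mapsto\bar ur_i$ shows that $\calK_p(u;\bh)$ is independent of $u$. It is at most $2p^2$ in absolute value by \eqref{eqn: K sum}, so $|T_p|\leq2p^{-1}|U_p(k)|\leq2p^{1/2}$.
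\end{proof}

\subsection{Reduction to elliptic curves}
The twists in \eqref{eqn: CRT} produce Jacobi symbols of large modulus. The next proposition shows that these cancel, leaving only characters of bounded modulus.

\begin{prop}
\label{prop: reduction}
Suppose that $\Delta=\Delta(k,N)\neq0$ and $\rad(d)\mid\Delta$. For all $n\geq1$ prime to $\Delta$, we have
\begin{align*}
T_{dn}(\bh,k)=\sum_\psi\theta_\psi\,\mu(n)\psi(n)\lambda_{k,N}(n),
\end{align*}
where $\psi$ runs over the real characters modulo $8|a|$. The coefficients $\theta_\psi$ do not depend on $n$, and
\begin{align*}
\theta_\psi\ll d^{1/2+\e}\,\alpha(d,k)\,\big(\sq(d),\sq(N)\big)^{1/2}.
\end{align*}
\end{prop}

\begin{proof}
For $(\nu,q)=1$, write $T_q[\nu]=T_q(\nu\bh,\nu k)$. We multiply $x,y,\br$ by $\bar\nu$ and $u$ by $\nu^3$ in the definition of $T_q$. This gives
\begin{align*}
T_q[\nu]=\frac1{q^3}\sideset{}{^*}\sum_{u\bmod q}\calG_q(\nu u)\calA_q(u;k)\calK_q(u;\bh).
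\end{align*}
Hence $T_q[\nu]$ depends only on the class of $\nu$ in $(\Z/q\Z)^\times$ modulo squares. If $(q,2a)=1$, then also $T_q[\nu]=(\frac\nu q)T_q[1]$.

By \eqref{eqn: CRT} and Lemma \ref{lem: good primes}, $T_n[1]$ vanishes unless $n$ is squarefree. For squarefree $n$, quadratic reciprocity gives
\begin{align*}
T_n[1]=\prod_{p\mid n}\Big(\frac{n/p}p\Big)\big(-\epsilon_p\lambda_{k,N}(p)\big)=\epsilon_n\,\mu(n)\lambda_{k,N}(n).
\end{align*}
Write $d=d_1d_2$ with $\rad(d_1)\mid2a$ and $(d_2,2a)=1$. Then $T_{dn}[1]=\Theta(n)\mu(n)\lambda_{k,N}(n)$, where
\begin{align*}
\Theta(n)=\epsilon_n\Big(\frac dn\Big)T_d[\bar n]
=\epsilon_n\Big(\frac{d_1}n\Big)\Big(\frac{d_2}n\Big)\Big(\frac n{d_2}\Big)\,T_{d_1}[\overline{nd_2}]\,T_{d_2}[\bar d_1].
\end{align*}
The product $(\frac{d_2}n)(\frac n{d_2})$ depends only on $n\bmod4$. A unit which is a square modulo $8|a|$ is a square modulo every power of $2|a|$. It follows that $\Theta(n)$ depends only on the class of $n$ in $(\Z/8a\Z)^\times$ modulo squares. We expand $\Theta$ in the characters of this finite group. The coefficients are at most $\max_\nu|T_d[\nu]|$ in absolute value, and Lemma \ref{lem: bounds} bounds this maximum.
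\end{proof}

\subsection{Large sieve type inequality}
The following unconditional inequality gives square-root cancellation on average, for sums whose length is at most the square root of the number of values of $N$.

\begin{lem}
\label{lem: large sieve}
Let $k,N_0\in\Z$, let $\ell$ be a positive integer, and let $L,Z\geq1$. If $|\beta(n)|\leq1$, then
\begin{align*}
\sum_{\substack{|N|\leq Z\\ N\equiv N_0\bmod\ell}}\Big|\sum_{\substack{n\leq L\\ (n,\ell)=1}}\beta(n)\lambda_{k,N}(n)\Big|^2\ll L^{1+\e}\Big(\frac Z\ell+L^2\Big).
\end{align*}
\end{lem}

\begin{proof}
Only $n$ prime to $6ab$ contribute. For $p\nmid6ab$ and any integer $r$, we claim that
\begin{align}
\label{eqn: Fourier}
\Big|\sum_{N\bmod p}\lambda_{k,N}(p)\,e_p(rN)\Big|\leq4\sqrt p.
\end{align}
At most two classes $N$ have $p\mid\Delta$. Using the expression \eqref{eqn: lambda} for these classes as well changes the sum by at most $2\sqrt p$. After this change, the sum over $N$ is a Gauss sum for each $t$. The result is zero if $p\mid r$. Otherwise its absolute value is $|\sum_te_p(\overline{4b}\,rt(t+k)^2)|$, which is at most $2\sqrt p$ by Weil's bound. This proves \eqref{eqn: Fourier}.

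Suppose first that $\beta$ is supported on squarefree integers, and open the square. Write the two variables as $dm_1$ and $dm_2$, with $(m_1,m_2)=1$. The function $N\mapsto\lambda_{k,N}(d^2m_1m_2)$ has period $P=dm_1m_2$, which is prime to $\ell$. We use \eqref{eqn: Fourier} at $p\mid m_1m_2$ and the trivial bound $4p$ at $p\mid d$. This shows that its complete sums against additive characters modulo $P$ are $O(P^\e d\sqrt{m_1m_2})$. By completion, its sum over the progression is
\begin{align*}
\ll P^\e d\sqrt{m_1m_2}\,\Big(\frac Z{\ell P}+\log2P\Big)\ll L^\e\Big(\frac Z{\ell\sqrt{m_1m_2}}+L\Big).
\end{align*}
Summing over $d\leq L$ and $m_1,m_2\leq L/d$ gives the lemma in this case.

In general, write $n=fm$ with $f=\sq(n)$, so that $m$ is squarefree and prime to $f$. We have $|\lambda_{k,N}(f)|\leq2^{\Omega(f)}$, where $\Omega$ counts prime factors with multiplicity. By Minkowski's inequality, the square root of the left side is
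\begin{align*}
\ll\Big(\frac Z\ell+L^2\Big)^{1/2}\sum_{\substack{f\text{ squarefull}\\ (f,6)=1}}2^{\Omega(f)}\Big(\frac Lf\Big)^{1/2+\e}.
\end{align*}
The series converges because $2<\sqrt5$.
\end{proof}

We combine this with \eqref{eqn: hypothesis} to treat sums whose length is as large as the number of values of $N$.

\begin{prop}
\label{prop: mean value}
Assume \eqref{eqn: hypothesis}. Let $Z\geq\max(1,|k|^3)$ and $L\geq1/2$, and let $\psi$ be a real character modulo $8|a|$. Let $\calN$ be a set of integers $|N|\leq Z$ in one residue class modulo $\ell$, such that $\Delta(k,N)\neq0$ and $\rad(\ell)\mid\Delta(k,N)$ for all $N\in\calN$. For each $N$, let $V_N$ be a smooth function supported in $[1/2,2]$, with $|V_N^{(j)}|\leq1$ for $0\leq j\leq A+2$. Then
\begin{align*}
\sum_{N\in\calN}\Big|\sum_{n\geq1}\mu(n)\psi(n)\lambda_{k,N}(n)\,V_N\Big(\frac nL\Big)\Big|\ll(ZL)^\e\,Z^{2\kappa}L^{1/2}\Big(\frac Z\ell+L\Big).
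\end{align*}
\end{prop}

\begin{proof}
Let $I=\lceil1/\e\rceil$ and $L_0=(2L)^{1/I}$. For $n\leq2L$, Heath-Brown's identity for the M\"obius function \cite{HB82}, \cite[Chapter 13]{IK} states that
\begin{align*}
\mu(n)=\sum_{j=1}^I(-1)^{j-1}\binom Ij\sum_{\substack{n_1\cdots n_{2j-1}=n\\ n_1,\dots,n_j\leq L_0}}\mu(n_1)\cdots\mu(n_j).
\end{align*}
Fix a smooth function $\phi:\R\to[0,1]$ supported in $[1/2,2]$, with $\sum_{i\geq0}\phi(n/2^i)=1$ for $n\geq1$. We insert this partition of unity in each variable, and separate the variables by Mellin inversion for $V_N$. The inner sum of the proposition is then bounded by $O(L^\e)$ expressions
\begin{align*}
\int_\R\frac{|D_1(t)\cdots D_r(t)|}{(1+|t|)^{A+2}}\,dt, &&
D_j(t)=\sum_n\beta_j(n)\,\psi(n)\lambda_{k,N}(n)\,n^{-it}.
\end{align*}
Here $r<2I$, and $\beta_j(n)$ is either $\phi(n/L_j)$ or $\mu(n)\mathbf 1_{n\leq L_0}\phi(n/L_j)$, with $L_j\geq1$ and $L_1\cdots L_r\ll L$. These data do not depend on $N$.

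We claim that for every $j$ and every $N\in\calN$,
\begin{align}
\label{eqn: pointwise}
D_j(t)\ll(ZL)^\e\,Z^{2\kappa}L_j^{1/2}(1+|t|)^A.
\end{align}
For the second kind of $\beta_j$ this is trivial, since $|D_j(t)|\leq\sum_{n\leq L_0}2^{\Omega(n)}\leq L_0^2$. For the first kind, let $E$ be the quadratic twist of $E_{k,N}$ by $\psi$. Its conductor is $O(|\Delta|)=O(Z^2)$. Comparing Euler products, we have
\begin{align*}
\sum_{n\geq1}\frac{\psi(n)\lambda_{k,N}(n)}{n^s}
=L(s,E)\prod_{p\mid\Delta}L_p(s,E)^{-1}\prod_{p\nmid\Delta}\Big(1+\frac{p^{-2s}}{1-\psi(p)\lambda_{k,N}(p)p^{-s}}\Big).
\end{align*}
The last product involves only primes $p\geq5$. Hence both products are holomorphic and $O(Z^\e)$ in $\Re s\geq1/2+\e$. In that half-plane $L(s,E)\ll Z^{2\kappa+\e}(1+|s|)^A$, by \eqref{eqn: hypothesis} and the Phragm\'en--Lindel\"of principle. Mellin inversion for $\phi$ on the line $\Re s=1/2+\e$ now gives \eqref{eqn: pointwise}.

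We use \eqref{eqn: pointwise} for a single factor. Let $j$ be the least index with $L_1\cdots L_j\geq(L_1\cdots L_r)^{1/2}$. Then
\begin{align*}
L'=L_1\cdots L_{j-1}\ll L^{1/2}, && L''=L_{j+1}\cdots L_r\ll L^{1/2}.
\end{align*}
By complete multiplicativity, $D_1\cdots D_{j-1}=\sum_{n\ll L'}\beta(n)\lambda_{k,N}(n)$, with coefficients $\beta(n)\ll L^\e$ independent of $N$. For $N\in\calN$ we may impose $(n,\ell)=1$, because $\rad(\ell)\mid\Delta$. Lemma \ref{lem: large sieve} then gives
\begin{align*}
\sum_{N\in\calN}|D_1\cdots D_{j-1}|^2\ll L^\e L'\Big(\frac Z\ell+L\Big),
\end{align*}
uniformly in $t$. The same holds for $D_{j+1}\cdots D_r$, with $L''$ in place of $L'$. Since $L'L_jL''\ll L$, the proposition follows from the Cauchy--Schwarz inequality and \eqref{eqn: pointwise}.
\end{proof}

We now turn to the proof of Theorem \ref{thm: evaluation}. We will use the elementary bounds
\begin{align}
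\label{eqn: elementary}
\sum_{0<|k|\leq K}(q,k)\leq2K\tau(q), && \sum_{q\leq R}\sq(q)^{1/2}\ll R^{1+\e}, && \sum_{d\leq R}\frac1{\rad(d)}\ll R^\e.
\end{align}
The second holds because there are $O(t^{1/2})$ squarefull integers up to $t$. The third holds because $\sum_dd^{-\e}\rad(d)^{-1}$ converges. We write the residue in $\Sigma_0$ as an integral over $|w-1|=\e$.

\medskip\noindent\emph{The terms of $\Sigma_0$ with $k=0$.}
The function $U_q(0)$ is multiplicative. By Lemma \ref{lem: good primes}, it vanishes if $p\,\|\,q$ for some $p\nmid6ab$. So it is nonzero for only $O(R^{1/2})$ values $q\leq R$. By \eqref{eqn: polar bounds} and Lemma \ref{lem: bounds},
\begin{align*}
q^{-2}M_q(w)U_q(0)\ll q^{-5/6+|w-1|+\e}.
\end{align*}
Hence the sum of these terms over $q$ converges absolutely and uniformly for $|w-1|\leq1/10$, and it has an Euler product.

We check that this product is \eqref{eqn: singular series}. The function $\phi_{p,w}$ is invariant under $\Z_p^\times$, and \eqref{eqn: M-q} says that $M_{p^j}(w)$ is its Fourier coefficient at any character of $\Z_p$ of order $p^j$. Thus $\sum_{j\leq i}M_{p^j}(w)c_{p^j}(n)$ is the mean of $\phi_{p,w}$ over $n+p^i\Z_p$. This mean is $\phi_{p,w}(n)$ if $p^i\nmid n$, and is $O_p(p^{i/4})$ otherwise. The set of $(x,y)\in\Z_p^2$ with $p^i\mid F(x,y)$ has measure $O(p^{-i/2})$, as one sees by fixing $y$. Finally, $p^{-2j}U_{p^j}(0)=\int_{\Z_p^2}c_{p^j}(F)$. Taking $n=F(x,y)$, integrating and letting $i\to\infty$, we obtain the factor of $\mathfrak S(w)$ at $p$.

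By a change of variables and Lemma \ref{lem: squares},
\begin{align*}
\widetilde g_{\rho(q)}(w,0)=\iint W\,F^{w-1}H\Big(\frac{\rho(q)}x\Big)\,dx\,dy=\iint W\,F^{w-1}\,dx\,dy+O\Big(\min\Big(1,\frac qQ\Big)\Big).
\end{align*}
The first term contributes exactly $P_W(\log X)$ to $\Sigma_0$. With $R$ running over powers of two, the second contributes
\begin{align*}
\ll X^\e\sum_RR^{-1/3+\e}\min(1,R/Q)\ll X^{-1/6+\e}.
\end{align*}

For all the other terms of $\Sigma_0$ and $\Sigma_1$, we insert the partition of unity $\phi(q/R)$. By \eqref{eqn: polar bounds}, \eqref{eqn: weight bound} and trivial bounds for the exponential sums, we may restrict to
\begin{align}
\label{eqn: ranges}
R\leq X^\e Q, && |k|\leq K=X^\e R/Y, && |N|\leq Z=K^3,
\end{align}
at a cost $O(X^{-1})$. There remain $O(\log X)$ values of $R$, and we fix one of them. Note that
\begin{align}
\label{eqn: sizes}
KR^{-1/2}\ll X^{-1/12+\e}, && Z\ll X^\e R, && Z^{2\kappa}\ll X^{\kappa+\e}.
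\end{align}

\medskip\noindent\emph{The terms of $\Sigma_0$ with $k\neq0$.}
By \eqref{eqn: polar bounds}, Lemma \ref{lem: bounds} and \eqref{eqn: elementary}, these contribute
\begin{align}
\label{eqn: easy terms}
\ll X^\e R^{-3/2}\sum_{q\leq2R}\sq(q)^{1/2}\sum_{0<|k|\leq K}(q,k)\ll X^\e KR^{-1/2}\ll X^{-1/12+\e}.
\end{align}
This proves the formula for $\Sigma_0$.

\medskip\noindent\emph{The terms of $\Sigma_1$ with $\Delta=0$.}
Here $k^3=-27bN\neq0$, so each $k$ occurs with $O(X^\e)$ vectors $\bh$. Lemma \ref{lem: bounds} gives $q^{-2}T_q\ll q^{-3/2+\e}(q,k)\sq(q)^{1/2}$. These terms are therefore also bounded by \eqref{eqn: easy terms}.

\medskip\noindent\emph{The terms of $\Sigma_1$ with $\Delta\neq0$.}
There are no such terms unless $Z\geq1$, so we may assume that $R\geq X^{-\e}Y$. Write $q=dn$, with $\rad(d)\mid\Delta$ and $(n,\Delta)=1$. Then $(a,q)=(a,d)$. By \eqref{eqn: weight bound},
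\begin{align*}
\frac1{q^2}\,\phi\Big(\frac qR\Big)\,g^*_{\rho(q)}\Big(\frac{NX}{q^3},\frac{kY}q\Big)=\frac1{R^2}\,V_{d,k,N}\Big(\frac{n}{R/d}\Big),
\end{align*}
where $V_{d,k,N}$ is supported in $[1/2,2]$, and its derivatives of order at most $A+2$ are $O(X^\e)$. We insert Proposition \ref{prop: reduction}. The condition $(n,\Delta)=1$ can then be dropped, since $\lambda_{k,N}(n)=0$ when it fails. Each $N$ arises from $O(X^\e)$ vectors $\bh$. So the terms in question contribute
\begin{align}
\label{eqn: hard terms}
\ll\frac{X^\e}{R^2}\sum_{d\leq2R}\sum_{|k|\leq K}\sum_{\substack{f\mid d\\ f\text{ squarefull}}}(df)^{1/2}\alpha(d,k)\sum_\psi\sum_N\Big|\sum_n\mu(n)\psi(n)\lambda_{k,N}(n)V_{d,k,N}\Big(\frac n{R/d}\Big)\Big|,
\end{align}
where $N$ is subject to $|N|\leq Z$, $\Delta\neq0$, $\rad(d)\mid\Delta$ and $(\sq(d),\sq(N))=f$.

Let $\ell$ be the product of $f$ and the primes $p\mid d$ with $p\nmid6abf$. For each such prime, $N\equiv0$ or $27bN\equiv-k^3\pmod p$. Since also $f\mid N$, the integer $N$ lies in at most $\tau(d)$ classes modulo $\ell$. Moreover $\ell\mid d$, and $\ell\gg f^{1/2}\rad(d)$ because $f$ is squarefull. We apply Proposition \ref{prop: mean value} to each class, with $L=R/d$. In view of \eqref{eqn: sizes}, the sum over $N$ is
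\begin{align*}
\ll X^{\kappa+\e}\Big(\frac Rd\Big)^{1/2}\Big(\frac Z\ell+\frac Rd\Big)\ll\frac{X^{\kappa+\e}R^{3/2}}{(df)^{1/2}\rad(d)}.
\end{align*}
By \eqref{eqn: elementary}, the expression \eqref{eqn: hard terms} is thus
\begin{align*}
\ll\frac{X^{\kappa+\e}}{R^{1/2}}\sum_{d\leq2R}\frac1{\rad(d)}\sum_{|k|\leq K}\alpha(d,k)
\ll X^{\kappa+\e}\big(KR^{-1/2}+R^{-1/3}\big).
\end{align*}
Here $KR^{-1/2}\ll X^{-1/12+\e}$ and $R^{-1/3}\ll X^{-1/9+\e}$. This gives the bound for $\Sigma_1$. Only finitely many derivatives of $W$ have been used, so the dependence on $\eta$ is by a factor $\eta^{-B}$. Theorem \ref{thm: evaluation} is proved.

\begin{cor}
\label{cor: sharp}
Both parts of Theorem \ref{thm: main} hold.
\end{cor}

\begin{proof}
For $\eta$-regular $W$, Proposition \ref{prop: dual} and Theorem \ref{thm: evaluation} give
\begin{align}
\label{eqn: smooth}
S_W(X)=X^{5/6}P_W(\log X)+O(\eta^{-B}X^{3/4+\kappa+\e}).
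\end{align}
Both $S_W$ and $P_W$ are unchanged when $W(x,y)$ is replaced by $W(-x,y)$, or $(a,b)$ by $(-a,-b)$. We may therefore split a weight into four parts according to the signs of $x$ and $F$, and apply \eqref{eqn: smooth} to each. This proves (a).

For (b), the implied constants below do not depend on $\eta$. Fix $\e>0$ with $\kappa+2\e<1/12$, and take $B\geq1$ in \eqref{eqn: smooth}. For small $\eta$, choose a smooth function $0\leq W_\eta\leq W$ whose derivatives of order $j$ are $O_j(\eta^{-j})$, and which vanishes where $|x|\leq\eta$ or $|F|\leq\eta$. We arrange that $W_\eta=W$ except at points of $\calB$ which have $|x|\leq2\eta$ or $|F|\leq2\eta$, or which lie within $2\eta$ of the boundary.

For fixed $y$, the condition $|F|\leq2\eta$ confines $x$ to at most two intervals of length $O(\eta^{1/2})$. So the exceptional set has area $O(\eta^{1/2})$, and it contains $O(\eta^{1/2}X^{5/6}+X^{1/2})$ of the points $(x/Q,y/Y)$ with $x,y\in\Z$. By the divisor bound,
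\begin{align*}
S_W(X)-S_{W_\eta}(X)\ll_{\e'}X^{\e'}\big(\eta^{1/2}X^{5/6}+X^{1/2}\big)
\end{align*}
for every $\e'>0$. Since $\log^4|F|$ is integrable over $\calB$, the Cauchy--Schwarz inequality shows that the coefficients of $P_W-P_{W_\eta}$ are $O(\eta^{1/4})$. We apply \eqref{eqn: smooth} to the four parts of $W_\eta$ with $\eta=X^{-\e/B}$, and take $\e'=\e/(4B)$. This gives Conjecture \ref{conj: main} with $\delta=\e/(5B)$.
\end{proof}

\end{document}
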